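\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\HH}{\mathfrak{H}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\supp}{\mathrm{supp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Average distortion in a non-universal space]{Sublogarithmic average distortion in a non-universal metric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

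\thanks{2020 \textit{Mathematics Subject Classification}. Primary: 46B85, 30L05; Secondary: 68Q30}
\thanks{\textit{Key words:} Metric dichotomy, average distortion, information distance}

\begin{abstract}
Suppose that a metric space fails to contain all finite metric spaces almost isometrically. In its sharp form, the metric cotype dichotomy problem asks whether it must then distort some $n$-point metric space by a factor of order $\log n$. We give a negative answer for average distortion, which is the setting of the known logarithmic lower bounds. We construct a countable metric space $\HH$ in which a certain graph on twelve vertices has distortion at least $9/8$, and into which every $n$-point metric space, equipped with any probability measure, embeds with average distortion $O(\log n\,\log\log\log n/\log\log n)$. The embeddings are built from exponential clocks and Kolmogorov complexity. The bi-Lipschitz form of the problem is not settled here.
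\end{abstract}
\maketitle

\section{Introduction}

Let $X$ and $M$ be metric spaces with $M$ finite. Write $c_X(M)$ for the infimum of $\|f\|_{\mathrm{Lip}}\|f^{-1}\|_{\mathrm{Lip}}$ over the injections $f:M\to X$, and put
$$D_n(X)=\sup\{c_X(M):|M|\le n\}.$$
The space $X$ is \emph{universal} if $D_n(X)=1$ for every $n$.

In 1985, J. Bourgain \cite{Bou} proved that $D_n(\ell_2)=O(\log n)$, and N. Linial, E. London and Y. Rabinovich \cite{LLR} later showed that this is sharp. J. Matou\v{s}ek \cite{Mat92} proved that $D_n(X)$ is unbounded whenever $X$ is not universal. Answering a question from \cite{ALNRRV}, M. Mendel and A. Naor \cite{MN08} improved this to
$$D_n(X)\ge c(X)(\log n)^{\alpha(X)}\quad\text{for some }\alpha(X),c(X)>0.$$
To determine the true rate is the \emph{metric cotype dichotomy problem}; see \cite[Question 2]{Men} and \cite{Naor12}. Its sharp form asks whether one can always take $\alpha(X)=1$, that is, whether no non-universal space does better than Hilbert space. This holds for $L_p$, $p<\infty$ \cite{Mat97}, and for all Banach spaces of non-trivial type \cite{Laf}; see also \cite{MN14}.

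These logarithmic lower bounds come from Poincar\'e inequalities, and they prove more than is asked: a $1$-Lipschitz map has to shrink the \emph{mean} distance by a factor of order $\log n$. Following Y. Rabinovich \cite{Rab} and A. Naor \cite{Naor21}, let $\mu$ be a probability measure on $(M,d)$ and let $1\le p<\infty$. We say that a $1$-Lipschitz map $f:M\to X$ has \emph{$p$-average distortion} at most $D$ if
$$\Bigl(\iint d_X(f(x),f(y))^p\,d\mu\,d\mu\Bigr)^{1/p}\ge\frac1D\Bigl(\iint d(x,y)^p\,d\mu\,d\mu\Bigr)^{1/p}.$$
Only the lower estimate is averaged here. The Lipschitz condition is required of every pair. To our knowledge, Bourgain's $O(\log n)$ has been the best upper bound for any non-universal target in this setting as well.

We show that the sharp dichotomy is false for average distortion.

\begin{theoremA}
There are a countable metric space $\HH$, a graph $\Gamma$ on twelve vertices with $c_\HH(\Gamma)\ge 9/8$, and a constant $C$ such that the following holds for all large $n$. For every metric space $M$ with at most $n$ points and every probability measure $\mu$ on $M$, there is a $1$-Lipschitz map $f:M\to\HH$ whose $p$-average distortion is at most
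$$C\,\frac{\log n\,\log\log\log n}{\log\log n}$$
simultaneously for all $1\le p<\infty$.
\end{theoremA}

Consequently, no nonlinear spectral gap estimate can give a logarithmic lower bound for all non-universal spaces, whatever the degrees and weights of the graphs that are used (Corollary \ref{gap}). The generality matters. Expanders of bounded degree are easy to defeat: a graph of diameter $k$ embeds with distortion $\sqrt k$ into the non-universal space $(\ell_\infty,\|x-y\|^{1/2})$. That space, however, distorts paths polynomially. A much deeper example is the recent Banach space of finite cotype which contains every separable metric space both coarsely and uniformly \cite{CL}. As far as we can see, those embeddings do not supply the Lipschitz estimate that is needed in Theorem A.

We do not know whether $D_n(\HH)=o(\log n)$, so the bi-Lipschitz problem remains open. In that direction we prove that, at any given scale, Bourgain's bound can be beaten at every point, apart from an exceptional set of small metric entropy.

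\begin{theoremB}
There is $c>0$ such that the following holds for all large $n$. For every metric space $M$ with at most $n$ points and every $\Delta>0$, there is a $1$-Lipschitz map $f:M\to\HH$ such that, for all $x\in M$ and $(\log n)^{-1/2}\le\eta\le1$, the set
$$\Bigl\{y\in M: d_\HH(f(x),f(y))\le c\,\eta\,\Delta\,\frac{\log\log n}{\log n}\Bigr\}$$
can be covered by at most $n^\eta$ balls of radius $\Delta$.
\end{theoremB}

The starting point of the proofs is the familiar random partition in which each point joins the winner of a race of exponential clocks \cite{KT,BNS,MPX}. Instead of the winner, we record the list of all centres that finish within a given margin of it. We compare two lists by a version of the information distance of Bennett, G\'acs, Li, Vit\'anyi and Zurek \cite{BGLVZ}. When a point moves a little, its list stays inside the list for a slightly larger margin. The complexity of a list essentially increases with the margin, yet it never exceeds $O(\log n)$. Averaging over an interval of margins of length about $\log\log n$ therefore divides the Lipschitz constant by that length. This step is reminiscent of the averaging over scales in \cite{FHRT,LN}, although our scale stays fixed. The target is non-universal because Kolmogorov complexity obeys Shannon's inequalities up to a small error \cite{HRSV}. Embeddings into information distance have also been studied by M. Hutter \cite{Hut}.

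Section 2 fixes notation and collects what we need about exponential clocks and rate-distortion functions. In Section 3 we define $\HH$ by means of a single inequality and show that this inequality follows from submodularity. Section 4 introduces the pseudometric defined by lists and contains the two main estimates. These are applied in Section 5 to prove Theorems A and B. The construction of the metric on lists, which is the only place where Kolmogorov complexity appears, is left to the last section.

\section{Notation, exponential clocks, basic facts}

\subsection{Notation and terminology}
Logarithms are natural unless a base is shown, and balls are closed. The letters $c,C,C_0,C_1$ denote positive absolute constants. Throughout, $n$ is larger than a suitable absolute constant, $(M,d)$ is a metric space with at most $n$ points, and
$$m=\log n,\qquad \Lambda=\tfrac18\log m.$$
We write $H$, $I$ and $\KL$ for Shannon entropy, mutual information and relative entropy, and use their elementary properties as found in \cite{CT}.

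For a probability measure $\nu$ on $M$ and $\beta>0$, define the stochastic kernel
$$K_{\nu,\beta}(x,z)=\frac{\nu(z)e^{-\beta d(x,z)}}{\sum_{w\in M}\nu(w)e^{-\beta d(x,w)}}.$$

\subsection{Exponential clocks}
Fix $\nu$ and $\beta$, and let $\tau=(\tau_z)_{z\in\supp\,\nu}$ be independent exponential random variables of mean one. For $x\in M$ and $z\in\supp\,\nu$ put
$$T_x(z)=\frac{\tau_z\,e^{\beta d(x,z)}}{\nu(z)}.$$
Almost surely each $T_x$ has a unique minimizer, which we call $z_x$. For $t\ge0$, the \emph{list of $x$ with margin $t$} is
$$S_x(t)=\{z\in\supp\,\nu: T_x(z)\le e^tT_x(z_x)\}.$$
It contains $z_x$ and increases with $t$. The following facts are standard, and we include the short proofs.

\begin{proposition}\label{clocks}
Let $x,y\in M$ and $t\ge0$.
\begin{enumerate}[(i)]
\item The law of $z_x$ is $K_{\nu,\beta}(x,\cdot)$.
\item $S_y(t)\subset S_x(t+2\beta d(x,y))$.
\item $\EE|S_x(t)|\le e^t$ and $\EE|S_x(t)|^2\le2e^{2t}$.
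\item $\PP(z_x\ne z_y)\le4\beta d(x,y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The variables $T_x(z)$ are independent and exponential, with rates proportional to $w_z=K_{\nu,\beta}(x,z)$. Hence $T_x(z)$ is the smallest with probability $w_z$.

(ii) The ratio $T_x(z)/T_y(z)$ lies between $e^{-\beta d(x,y)}$ and $e^{\beta d(x,y)}$ for every $z$. The same is therefore true of $\min T_x/\min T_y$.

(iii) Multiplying $T_x$ by a constant, we may assume that the rates equal $w_z$. Then $a=\min T_x$ is exponential of mean one. Given $a$ and $z_x$, the differences $T_x(z)-a$, $z\ne z_x$, are independent exponentials with rates $w_z$. Put $u=e^t-1$ and $N=|S_x(t)|-1$. Conditionally, $N$ is a sum of independent Bernoulli variables whose means add up to at most $ua$. So $\EE N\le u$ and $\EE N^2\le\EE(ua+u^2a^2)=u+2u^2$. This gives $\EE(1+N)\le e^t$ and $\EE(1+N)^2\le(1+u)(1+2u)\le2e^{2t}$.

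(iv) Let $\delta=2\beta d(x,y)$. By (ii), $z_y\in S_x(\delta)$, so $z_x\ne z_y$ forces $|S_x(\delta)|\ge2$. By (iii), this has probability at most $\min\{1,e^\delta-1\}\le2\delta$.
\end{proof}

\subsection{The rate-distortion function}
Let $\mu$ be a probability measure on $M$. Given a stochastic kernel $K$ on $M$, let $(Y,Z)$ have the law $\mu(y)K(y,z)$, and write $d(K)=\EE\,d(Y,Z)$ and $I(K)=I(Y;Z)$. For $u>0$ put
$$G(u)=\min_K\bigl(d(K)+uI(K)\bigr).$$
The minimum exists by compactness. This is the Lagrangian form of Shannon's rate-distortion function \cite[Chapter 10]{CT}.

\begin{proposition}\label{rate}
Let $u>0$.
\begin{enumerate}[(i)]
\item $G(u)\le um$.
\item The minimum defining $G(u)$ is attained at a kernel of the form $K_{\nu,1/u}$.
\item If it is attained at $K$, then $G(2u)\le G(u)+uI(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) take $Z=Y$, and for (iii) use $K$ as a competitor for $G(2u)$.

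For (ii), recall that $I(K)\le\sum_y\mu(y)\KL(K(y,\cdot)\,\|\,\nu)$ for every $\nu$, with equality when $\nu$ is the law of $Z$. Let $K$ be a minimizer and let $\nu$ be the corresponding law of $Z$. For each $y$, the function
$$q\mapsto\sum_zq(z)d(y,z)+u\,\KL(q\,\|\,\nu)$$
of a probability measure $q$ differs by a constant from $u\,\KL(q\,\|\,K_{\nu,1/u}(y,\cdot))$. It is therefore smallest at $q=K_{\nu,1/u}(y,\cdot)$. Averaging over $y$ gives $d(K_{\nu,1/u})+uI(K_{\nu,1/u})\le d(K)+uI(K)$.
\end{proof}

\section{The space $\HH$}

Let $\Gamma$ be the graph whose vertex set $V=\mathbb Z_6\times\{0,1\}$ is divided into the layers $L_i=\{i\}\times\{0,1\}$, and in which every vertex of $L_i$ is joined to every vertex of $L_{i+1}$. Two distinct vertices of one layer are \emph{twins}. A vertex of $L_i$ and a vertex of $L_{i+3}$ are \emph{opposite}. In the path metric of $\Gamma$, twins are at distance $2$ and opposite vertices are at distance $3$.

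\begin{definition}
Let $\sigma$ be a pseudometric on a set $X$. For $\varphi:V\to X$, let $\mathsf e$, $\mathsf t$ and $\mathsf o$ be the averages of $\sigma(\varphi(v),\varphi(w))$ over the edges, over the pairs of twins and over the opposite pairs, respectively. We write $\sigma\in\mcc$ if every $\varphi:V\to X$ satisfies
\begin{equation}\label{star}
\mathsf o+3\mathsf t\le8\mathsf e.
\end{equation}
\end{definition}

Inequality \eqref{star} is linear in $\sigma$. So $\mcc$ is closed under non-negative linear combinations and integrals, and also under pulling back by arbitrary maps.

Let $(X_j,o_j)_{j\in\mathbb N}$ enumerate, up to isometry, the finite pointed metric spaces whose metrics take rational values and belong to $\mcc$. We define $\HH$ to be the set of sequences $(x_j)\in\prod_jX_j$ with $x_j=o_j$ for all but finitely many $j$, and we give it the metric $\sum_jd_{X_j}(x_j,y_j)$. This space is countable.

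\begin{proposition}\label{host}
\begin{enumerate}[(i)]
\item $c_\HH(\Gamma)\ge9/8$. In particular, $\HH$ is not universal.
\item If $\sigma\in\mcc$ is a pseudometric on a finite set $M$, then there is $f:M\to\HH$ with $\frac12\sigma(x,y)\le d_\HH(f(x),f(y))\le\sigma(x,y)$ for all $x,y\in M$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The metric of $\HH$ is a sum of members of $\mcc$, so it lies in $\mcc$. If $\varphi:V\to\HH$ multiplies every distance by a factor between $s$ and $Ds$, then \eqref{star} gives $3s+6s\le8Ds$.

(ii) Choose rational-valued functions $a,b$ on $M\times M$ with $\frac12\sigma\le a\le\frac34\sigma\le b\le\sigma$. The pseudometrics $\sigma'\in\mcc$ on $M$ with $a\le\sigma'\le b$ form a polytope defined by finitely many rational linear inequalities. It contains $\frac34\sigma$, so it contains a rational point $\sigma'$. After identifying points at distance zero, $(M,\sigma')$ is one of the spaces $X_j$.
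\end{proof}

Our members of $\mcc$ all arise from submodular functions. Only small sets will matter.

\begin{definition}
A \emph{rank function} on a set $X$ is a real function $g$, defined on the subsets of $X$ with at most six elements, such that for $A\subset X$ and distinct $a,b\in X\setminus A$,
\begin{align}
g(A\cup\{a\})&\ge g(A)&&\text{if }|A|\le5,\label{mono}\\
g(A\cup\{a\})+g(A\cup\{b\})&\ge g(A\cup\{a,b\})+g(A)&&\text{if }|A|\le4.\label{submod}
\end{align}
We put $\rho_g(a,b)=2g(\{a,b\})-g(\{a\})-g(\{b\})$.
\end{definition}

\begin{proposition}\label{rank}
If $g$ is a rank function, then $\rho_g$ is a pseudometric and $\rho_g\in\mcc$.
\end{proposition}

\begin{proof}
Write $\rho=\rho_g$ and $g(B|A)=g(A\cup B)-g(A)$, and omit braces. Adding one element at a time in \eqref{mono} and \eqref{submod}, we obtain
\begin{equation}\label{dim}
0\le g(B|A')\le g(B|A)\qquad\text{if }A\subset A'\text{ and }|A'\cup B|\le6.
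\end{equation}
The function $\rho(a,b)=g(a|b)+g(b|a)$ is thus symmetric and non-negative, and it vanishes on the diagonal. For any $a,b,w$ we have $g(b|w)\ge g(b|a,w)$, and so
\begin{equation}\label{mid}
\begin{split}
\rho(a,w)+\rho(w,b)-\rho(a,b)&=2\bigl(g(a,w)+g(w,b)-g(w)-g(a,b)\bigr)\\
&\ge2\,g(w|a,b).
\end{split}
\end{equation}
In particular, $\rho$ satisfies the triangle inequality.

Now fix $\varphi:V\to X$, put $A_i=\varphi(L_i)$, and let $h$ be the average of $g(\varphi(v))$ over $v\in V$. Choose $i\in\mathbb Z_6$ uniformly at random. Given $i$, let $a$ and $b$ be the images of independent uniform vertices of $L_{i-1}$ and $L_{i+2}$. By \eqref{dim},
\begin{equation}\label{chain}
\begin{split}
g(a,b)&\le g(A_i\cup A_{i+1}\cup\{a,b\})\\
&\le g(A_i)+g(A_{i+1}|A_i)+g(a|A_i)+g(b|A_{i+1}).
\end{split}
\end{equation}
From the definition of $\rho$ we have $\EE\,g(a,b)=h+\mathsf o/2$ and $\EE\,g(A_i)=h+\mathsf t/2$. By \eqref{mid}, each of the last two terms of \eqref{chain} has expectation at most $(2\mathsf e-\mathsf t)/2$. Since $g(A_{i+1}|A_i)\le\sum_{v\in L_{i+1}}g(\varphi(v)|A_i)$, this term has expectation at most $2\mathsf e-\mathsf t$. Taking expectations in \eqref{chain} gives $\mathsf o/2\le\mathsf t/2+2(2\mathsf e-\mathsf t)$, which is \eqref{star}.
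\end{proof}

\begin{remark}
Taking $g(A)=|A|$ shows that the discrete metric on any set lies in $\mcc$. So does the metric of the real line, since $|a-b|=\int|\mathbf 1_{a>s}-\mathbf 1_{b>s}|\,ds$.
\end{remark}

\section{Lists and information distance}

The next proposition puts a metric on an arbitrary family of finite sets. Its balls are small, while the length of an increasing chain is controlled by the number of bits needed to name one member of the family. It is proved in Section 6.

\begin{proposition}\label{info}
Let $\ell\ge2$ be an integer, and let $\mcl$ be a family of at most $2^\ell$ non-empty subsets of a finite set. There are a metric $\rho\in\mcc$ on $\mcl$ and a function $P:\mcl\to[0,\infty)$ such that, for all $S,T\in\mcl$:
\begin{enumerate}[(i)]
\item $\rho(S,T)\le C_0\ell$;
\item $\sum_{U\in\mcl}e^{-\rho(S,U)}\le5$;
\item if $S\subset T$, then $\rho(S,T)\le P(T)-P(S)$;
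\item $P(S)\le C_0(\ell+|S|^2\log\ell)$.
\end{enumerate}
\end{proposition}

Fix $\nu$ and $\beta$. For each outcome of the clocks $\tau$, let
$$\mcl=\{S_x(s):x\in M,\ s\ge0\}.$$
The lists of one point form a chain, so $|\mcl|\le n^2$. For each of the finitely many possible families $\mcl$, fix $\rho$ and $P$ as in Proposition \ref{info}, with $\ell=\lceil2\log_2n\rceil$. Let $t$ be uniformly distributed on $[0,\Lambda]$ and independent of $\tau$, and define
$$\sigma_{\nu,\beta}(x,y)=\EE\,\rho\bigl(S_x(t),S_y(t)\bigr).$$
This is an average of pull-backs of members of $\mcc$, so it is a pseudometric in $\mcc$.

\begin{theorem}\label{lists}
The pseudometric $\sigma_{\nu,\beta}$ has the following properties.
\begin{enumerate}[(i)]
\item For all $x,y\in M$,
$$\sigma_{\nu,\beta}(x,y)\le C_1\frac{\beta m}{\Lambda}\,d(x,y).$$
\item For every probability measure $\mu$ on $M$ and every $x\in M$,
$$\int\sigma_{\nu,\beta}(x,y)\,d\mu(y)\ge I(K_{\nu,\beta})-\Lambda-2,$$
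where $I(K_{\nu,\beta})$ is computed with respect to $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\delta=2\beta d(x,y)$. If $\delta>\Lambda$, then Proposition \ref{info}(i) gives $\sigma_{\nu,\beta}(x,y)\le C_0\ell\le C_0\ell\delta/\Lambda$, which suffices. So assume that $\delta\le\Lambda$.

Fix $\tau$ and write $P_x(s)=P(S_x(s))$. This function of $s$ is non-negative, and it is non-decreasing by Proposition \ref{info}(iii). Both $S_x(s)$ and $S_y(s)$ are subsets of $S_x(s+\delta)$, by Proposition \ref{clocks}(ii). The triangle inequality and Proposition \ref{info}(iii) therefore give
$$\rho(S_x(s),S_y(s))\le2P_x(s+\delta)-P_x(s)-P_y(s).$$
Averaging this with the same inequality for $(y,x)$, we get
$$\rho(S_x(s),S_y(s))\le\bigl(P_x(s+\delta)-P_x(s)\bigr)+\bigl(P_y(s+\delta)-P_y(s)\bigr).$$
Each bracket telescopes when it is integrated:
$$\int_0^\Lambda\bigl(P_x(s+\delta)-P_x(s)\bigr)ds=\int_\Lambda^{\Lambda+\delta}P_x(s)\,ds-\int_0^\delta P_x(s)\,ds\le\delta P_x(2\Lambda).$$
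Since $e^{4\Lambda}=\sqrt m$, Propositions \ref{info}(iv) and \ref{clocks}(iii) yield
$$\EE P_x(2\Lambda)\le C_0(\ell+2\sqrt m\log\ell)\le Cm,$$
and likewise for $y$. Hence $\sigma_{\nu,\beta}(x,y)\le2Cm\delta/\Lambda$.

(ii) Let $Y$ have law $\mu$ and be independent of $(\tau,t)$. First fix $\tau$ and $t$, and let $q$ be the law of the random list $S_Y(t)$. By Jensen's inequality and Proposition \ref{info}(ii),
$$H(q)-\sum_Uq(U)\rho(S_x(t),U)=\sum_{q(U)>0}q(U)\log\frac{e^{-\rho(S_x(t),U)}}{q(U)}\le\log5<2.$$
Because $z_Y\in S_Y(t)$, we also have $H(z_Y)\le H(q)+\sum_Uq(U)\log|U|$, still with $\tau$ and $t$ fixed.

Now take expectations over $\tau$ and $t$. Let $\zeta$ be the random map $y\mapsto z_y$, which depends only on $\tau$. Proposition \ref{clocks}(iii) gives $\EE\log|S_Y(t)|\le\Lambda$, so
$$\int\sigma_{\nu,\beta}(x,y)\,d\mu(y)\ge H(z_Y|\zeta)-\Lambda-2.$$
Finally, $\zeta$ is independent of $Y$, and thus
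$$H(z_Y|\zeta)\ge I(Y;z_Y|\zeta)=I\bigl(Y;(z_Y,\zeta)\bigr)\ge I(Y;z_Y).$$
The right-hand side equals $I(K_{\nu,\beta})$ by Proposition \ref{clocks}(i).
\end{proof}

\begin{remark}
The choice of $\Lambda$ is dictated by the term $|S|^2$ in Proposition \ref{info}(iv), which pays for specifying sublists. A list with margin $t$ may have about $e^t$ members, and this cost must stay below $\log n$. The argument as it stands therefore cannot gain more than a factor of order $\log\log n$.
\end{remark}

\section{Bounding the distortion}

\subsection{Average distortion}
To use Theorem \ref{lists} we need a value of $\beta$ for which $I(K_{\nu,\beta})/\beta$ is comparable to a typical distance. The next lemma shows that either such a value exists, up to a factor $\log\Lambda$, or else an ordinary random partition already does the job.

\begin{lemma}\label{spread}
Let $\mu$ be a probability measure on $M$ and let $r>0$ satisfy
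$$(\mu\times\mu)\{(x,y):d(x,y)<r\}\le\tfrac12.$$
Then there is a pseudometric $\sigma\in\mcc$ on $M$ with $\sigma\le d$ and
$$\iint\sigma\,d\mu\,d\mu\ge c\,\frac{r\Lambda}{m\log\Lambda}.$$
\end{lemma}

\begin{proof}
Let $J=\lceil\log_2\Lambda\rceil$, and put $u_j=2^jr/(20m)$ for $0\le j\le J$. By Proposition \ref{rate}(ii), the minimum defining $G(u_j)$ is attained at some kernel $K_j=K_{\nu_j,1/u_j}$. By Proposition \ref{rate}(i), $G(u_0)\le r/20$.

\emph{Case 1:} $G(u_J)\le r/10$. Run the clocks with $\nu=\nu_J$ and $\beta=1/u_J$, and set
$$\sigma(x,y)=\frac{u_J}4\,\PP(z_x\ne z_y).$$
Then $\sigma\in\mcc$ by the remark ending Section 3, and $\sigma\le d$ by Proposition \ref{clocks}(iv). Let $X$ and $Y$ have law $\mu$ and be independent of each other and of the clocks. If $z_X=z_Y$, then either $d(X,Y)<r$ or $d(X,z_X)+d(Y,z_Y)\ge r$. The first event has probability at most $1/2$. By Markov's inequality, the second has probability at most $2d(K_J)/r\le1/5$. Therefore
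$$\iint\sigma\,d\mu\,d\mu\ge\frac{3u_J}{40}\ge\frac{3r\Lambda}{800m}.$$

\emph{Case 2:} $G(u_J)>r/10$. Proposition \ref{rate}(iii) gives
$$\sum_{j=0}^{J-1}u_jI(K_j)\ge G(u_J)-G(u_0)>\frac r{20},$$
so $u_jI(K_j)>r/(20J)$ for some $j<J$. As $2^j\le\Lambda$, it follows that
$$I(K_j)>\frac m{J\Lambda}\ge2\Lambda+4,$$
the last inequality holding because $n$ is large. Put
$$\sigma=\frac{\Lambda u_j}{C_1m}\,\sigma_{\nu_j,1/u_j}.$$
By Theorem \ref{lists}(i), $\sigma\le d$. By Theorem \ref{lists}(ii),
$$\iint\sigma\,d\mu\,d\mu\ge\frac{\Lambda u_jI(K_j)}{2C_1m}\ge\frac{r\Lambda}{40C_1Jm}.\qedhere$$
\end{proof}

It remains to deal with measures whose average distance comes from a small set of remote points. As in \cite{Rab}, a single distance function handles these.

\begin{proof}[Proof of Theorem A]
The estimate for $c_\HH(\Gamma)$ is Proposition \ref{host}(i). Let $r\ge0$ be the least radius of a ball of measure at least $1/2$, and let $x_0$ be the centre of such a ball. If $r>0$, then $\mu\{y:d(x,y)<r\}<1/2$ for every $x$, and we let $\sigma_1$ be the pseudometric given by Lemma \ref{spread}. If $r=0$, let $\sigma_1=0$. Define
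$$\psi(x)=\max\{d(x,x_0)-r,0\},\qquad\sigma_2(x,y)=|\psi(x)-\psi(y)|,\qquad\sigma=\tfrac12(\sigma_1+\sigma_2).$$
Then $\sigma\in\mcc$ and $\sigma\le d$.

Let $1\le p<\infty$, and take norms in $L_p(\mu)$ or $L_p(\mu\times\mu)$ as appropriate. The function $\psi$ vanishes on a set of measure at least $1/2$, so $\|\sigma_2\|_p\ge\frac12\|\psi\|_p$. Also $\|\sigma_1\|_p\ge\|\sigma_1\|_1\ge cr\Lambda/(m\log\Lambda)$. Hence
$$\|d\|_p\le2\|d(\cdot,x_0)\|_p\le2r+2\|\psi\|_p\le C\,\frac{m\log\Lambda}{\Lambda}\,\|\sigma\|_p.$$
Since $m=\log n$ and $\Lambda=\frac18\log\log n$, the map obtained from $\sigma$ by Proposition \ref{host}(ii) has the required properties.
\end{proof}

Let $\pi$ be a probability measure on $\{1,\ldots,n\}^2$ with both marginals equal to $\mu$. For a metric space $X$, let $\gamma_p(\pi,X)$ be the least $\gamma\in[0,\infty]$ such that every $f:\{1,\ldots,n\}\to X$ satisfies
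$$\|d_X(f(i),f(j))\|_{L_p(\mu\times\mu)}\le\gamma\,\|d_X(f(i),f(j))\|_{L_p(\pi)}.$$
Up to a power, this is the reciprocal of the nonlinear spectral gap of \cite{MN14}. The expander method bounds $D_n(X)$ from below by $\gamma_p(\pi,\ell_\infty)/\gamma_p(\pi,X)$. For $X=\HH$ this ratio is always $o(\log n)$.

\begin{corollary}\label{gap}
For all large $n$, every $\pi$ as above, every $1\le p<\infty$ and every metric space $X$,
$$\gamma_p(\pi,X)\le C\,\frac{\log n\,\log\log\log n}{\log\log n}\,\gamma_p(\pi,\HH).$$
\end{corollary}

\begin{proof}
Given $f:\{1,\ldots,n\}\to X$, apply Theorem A to its range, equipped with the image of $\mu$. This gives a $1$-Lipschitz map $F$ into $\HH$. Now apply the definition of $\gamma_p(\pi,\HH)$ to $F\circ f$.
\end{proof}

\subsection{An estimate at every point}

\begin{proof}[Proof of Theorem B]
Let $\nu$ be the uniform measure on $M$ and let $\beta=2m/\Delta$. By Proposition \ref{clocks}(i), every $y\in M$ satisfies
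$$\PP\bigl(d(y,z_y)>\Delta\bigr)\le ne^{-\beta\Delta}=1/n\le1/4.$$
Fix $x\in M$ and $m^{-1/2}\le\eta\le1$, and let
$$B=\{y\in M:\sigma_{\nu,\beta}(x,y)\le\eta m/8\}.$$
For each outcome $(\tau,t)$, let $Z$ be the union of those $U\in\mcl$ for which $\rho(S_x(t),U)\le\eta m/2$ and $|U|\le4e^\Lambda$. By Proposition \ref{info}(ii), there are at most $5n^{\eta/2}$ such lists. So $|Z|\le20e^\Lambda n^{\eta/2}$.

Let $y\in B$. By Markov's inequality, each of the events $\rho(S_x(t),S_y(t))>\eta m/2$ and $|S_y(t)|>4e^\Lambda$ has probability at most $1/4$. Thus, with probability at least $1/4$, we have both $z_y\in Z$ and $d(y,z_y)\le\Delta$.

Take $\lceil4m\rceil$ independent copies of $Z$. A given $y\in B$ is at distance more than $\Delta$ from all of them with probability at most $(3/4)^{4m}<1/n$. For some outcome, then, every point of $B$ lies within $\Delta$ of their union. The size of this union is at most
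$$20\lceil4m\rceil e^\Lambda n^{\eta/2}\le e^{\sqrt m/2}n^{\eta/2}\le n^\eta.$$

Finally, put $\sigma=\Lambda\Delta\,\sigma_{\nu,\beta}/(2C_1m^2)$. Theorem \ref{lists}(i) gives $\sigma\le d$. Let $f$ be obtained from $\sigma$ by Proposition \ref{host}(ii). It is $1$-Lipschitz and does not depend on $x$ or $\eta$. If $d_\HH(f(x),f(y))\le\eta\Delta\Lambda/(32C_1m)$, then $y\in B$.
\end{proof}

Our lower estimates count lists, and so they say nothing about an individual pair of points. For this reason the first of the following problems is left open.

\begin{problem}
Is $D_n(\HH)=o(\log n)$?
\end{problem}

\begin{problem}
Is there a non-universal metric space for which the bound in Theorem A can be replaced by $O((\log n)^\alpha)$ with $\alpha<1$?
\end{problem}

\begin{problem}
Can $\HH$ be replaced in Theorem A by a Banach space of finite cotype, with some other forbidden finite space in place of $\Gamma$?
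\end{problem}

\section{The metric on a family of sets}

We now prove Proposition \ref{info}. Let $\KS(a|b)$ denote the plain conditional Kolmogorov complexity of binary strings with respect to a fixed optimal decompressor. Tuples and finite sets of strings are encoded in a fixed computable way, and $|a|$ is the length of a string $a$. We use the following classical facts; see \cite[Chapter 2]{LV} or \cite[Chapters 1 and 2]{SUV}.
\begin{itemize}
\item[(a)] For every $b$ and $j$, at most $2^j$ strings $a$ have $\KS(a|b)=j$.
\item[(b)] $\KS(a|b)\le|a|+O(1)$. If $F$ is a partial computable function, then
$$\KS(F(a,b)|b)\le\KS(a|b)+O_F(1),\qquad\KS(a|b)\le\KS(a|F(b))+O_F(1),$$
whenever the values of $F$ are defined.
\item[(c)] (Kolmogorov--Levin) For all strings $a,b,w$,
$$\KS(a,b|w)=\KS(a|w)+\KS(b|a,w)+O\bigl(\log(|a|+|b|+2)\bigr).$$
\end{itemize}
The implied constants do not depend on the strings. In particular, the one in (c) does not depend on $w$.

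\begin{proof}[Proof of Proposition \ref{info}]
Order the underlying finite set, and name the members of $\mcl$ by distinct strings of length $\ell$. Let $w$ be a string encoding the table that lists each name together with the elements of the set it denotes. For $A\subset\mcl$ with at most six members, and $S\in\mcl$, write
$$k(A)=\KS(A|w),\qquad k(S|A)=\KS(S|A,w),$$
where members of $\mcl$ are represented by their names.

Suppose that $S\notin A$ and $|A|\le5$. The set $A\cup\{S\}$ is computable from the pair $(A,S)$. Conversely, the pair is obtained from the set by one of six computable functions, according to the position of $S$ in the lexicographic order. So (b) and (c) give
\begin{equation}\label{KLrule}
k(A\cup\{S\})=k(A)+k(S|A)+O(\log\ell).
\end{equation}
For the same reason, $k(T|A\cup\{S\})\le k(T|A)+O(1)$ for every $T\in\mcl$. It follows that $k$ satisfies \eqref{mono} and \eqref{submod} up to additive errors of size $O(\log\ell)$.

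We remove the errors by adding a strictly concave function of the cardinality. Let
$$g(A)=k(A)+\kappa\,|A|\,(12-|A|),\qquad\kappa=C\log\ell.$$
On $\{0,\ldots,6\}$, the function $j(12-j)$ has first differences at least $1$ and second differences equal to $-2$. If the absolute constant $C$ is large enough, then $g$ is a rank function on $\mcl$. By Proposition \ref{rank}, $\rho=\rho_g$ is a pseudometric in $\mcc$. For $S\ne T$, \eqref{KLrule} gives
\begin{equation}\label{formula}
\begin{split}
\rho(S,T)&=2k(\{S,T\})-k(\{S\})-k(\{T\})+18\kappa\\
&=k(S|\{T\})+k(T|\{S\})+18\kappa+O(\log\ell),
\end{split}
\end{equation}
where the implied constant does not depend on $C$. We fix $C$ so large that, in addition, $\rho(S,T)>k(T|\{S\})$ whenever $S\ne T$. In particular, $\rho$ is a metric.

Item (i) follows from \eqref{formula} and (b), because names have length $\ell$. For item (ii), we use (a):
$$\sum_{U\in\mcl}e^{-\rho(S,U)}\le1+\sum_{j=0}^\infty2^je^{-j}=1+\frac e{e-2}<5.$$

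We turn to items (iii) and (iv). Here $|S|$ and $|T|$ denote cardinalities. Suppose that $S\subsetneq T$. From $w$ and the name of $T$ one can list the elements of $T$ in order. A further $|T|$ bits specify which of them belong to $S$, and the name of $S$ can then be looked up in $w$. Hence $k(S|\{T\})\le|T|+O(1)$. By \eqref{KLrule} and the first line of \eqref{formula},
$$\rho(S,T)\le k(\{T\})-k(\{S\})+2|T|+C'\log\ell$$
for an absolute constant $C'>0$. Define
$$P(S)=k(\{S\})+|S|(|S|+1)+C'|S|\log\ell.$$
Since $|S|\le|T|-1$, we have $|T|(|T|+1)-|S|(|S|+1)\ge2|T|$, and so $\rho(S,T)\le P(T)-P(S)$. The case $S=T$ is trivial, so (iii) holds. Finally, (iv) follows from $k(\{S\})\le\ell+O(1)$.
\end{proof}

\end{document}
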